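\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\bp}{\mathbf p}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title{When Do Local Graph Features Predict Epidemics?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the final size of an SIR epidemic started at one random vertex of a large network. For fixed recovery times, Alimohammadi, Borgs and Saberi showed that on large-set expanders of bounded average degree the outcome is determined by the local weak limit, provided the limiting survival probability is continuous at the given transmission probability. They conjectured that continuity is automatic, and asked whether their theorem extends to random recovery times.

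We prove the conjecture. Locality holds uniformly in the transmission probability, including at criticality, with no assumption on degrees and under a weaker form of expansion. This follows from an inequality for a single finite graph with arbitrary edge probabilities. If the weighted expansion is at least $\alpha\le1$, then a random vertex lies in a cluster of size at least $k$, other than the largest one, with probability at most $10k^{-\alpha/10}$. Hence $\epsilon^{-O(1/\alpha)}$ local queries predict the outbreak to accuracy $\epsilon$. Both bounds are optimal up to the constant in the exponent, the second among all algorithms.

The extension to random recovery times is false. For every positive, non-constant recovery time, including the exponential one, we construct two sequences of bounded-degree expanders with the same local limit. On one the epidemic is very likely to reach almost everyone, and on the other it reaches a vanishing fraction.
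\end{abstract}

{\footnotesize\textbf{Keywords:} SIR epidemic, local weak convergence, expanders, critical percolation, query complexity.}

\section{Introduction}

A contact network is rarely known in full. What can be observed is the neighborhood of a few sampled individuals, and one would like to know when such observations determine the chance and the size of an epidemic. Alimohammadi, Borgs and Saberi \cite{ABS21} gave an answer that does not rely on a random graph model: local observations suffice when the network expands well. Their theorem also assumes that the network has bounded average degree and a local limit, that the survival probability of the limit is continuous, and that recovery times are fixed. It gives no rate.

We determine which of these assumptions matter. The degree bound and the continuity assumption can be dropped, and there is a version with no limit at all, whose rate we find up to a constant in the exponent. The fixed recovery time is indispensable. We begin with the definitions.

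\medskip
{\em Epidemic model and percolation:} Let $G=(V,E)$ be a simple graph on $n$ vertices, with transmission probabilities $\bp=(p_e)_{e\in E}$. An infected vertex has one chance to infect each susceptible neighbor, and succeeds along $e$ with probability $p_e$. An SIR epidemic with contact rate $\lambda$ and fixed recovery time $T$ is the case $p_e\equiv p=1-e^{-\lambda T}$. Let $\N$ be the final number of infected vertices when the seed $v$ is uniformly random.

In percolation each edge $e$ is open with probability $p_e$, independently. We write $C(x)$ for the open cluster of $x$, and $C_1,C_2,\dots$ for the clusters in order of decreasing size, with ties broken by a fixed rule. The epidemic tests each edge at most once, so $\N$ has the law of $|C(v)|$; see also \cite[Lemma 2.1]{ABS21}. Put
\[
\theta_k=\PP\big(|C(v)|\ge k\big),\qquad r_k=\PP\big(|C(v)|\ge k,\ v\notin C_1\big).
\]

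{\em Local weak limit:} Let $\mu$ be a deterministic law on rooted, connected, locally finite graphs $(G,o)$. Possibly random graphs $G_n$ on $n$ vertices \emph{converge locally in probability} to $\mu$ if $\frac1n\sum_x f(G_n,x)\to\EE_\mu f$ in probability for every bounded $f$ that depends only on a ball of fixed radius around the root. The survival probability of the limit is $\zeta(p)=\EE_\mu\PP_p(|C(o)|=\infty)$, and $p_c=\sup\{p:\zeta(p)=0\}$.

\medskip
{\em Large-set expansion:} For disjoint $S,S'\subset V$, let $e(S,S')$ be the number of edges between them, and let $\bp(S,S')$ be the sum of $p_e$ over these edges. For $0\le\epsilon<1/2$ define
\[
\phi(G,\epsilon)=\min_S\frac{e(S,V\setminus S)}{|S|},\qquad
\phi_\bp(G,\epsilon)=\min_S\frac{\bp(S,V\setminus S)}{|S|},
\]
where $S$ ranges over nonempty sets with $\epsilon n\le|S|\le n/2$. If $p_e\equiv p$, then $\phi_\bp=p\phi$. Following Ren and Sun \cite{RS}, we call $\{G_n\}$ \emph{expanding} if for every $\epsilon\in(0,1/2)$ there is an $\alpha>0$ with $\PP(\phi(G_n,\epsilon)\ge\alpha)\to1$. The large-set expanders of \cite{ABS21} satisfy this with one $\alpha$ for all $\epsilon$, and also have bounded average degree.

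\medskip
\textbf{Outbreaks and their asymptotics.} Let $\chi(t)$ equal $t$ with probability $t$, and $0$ otherwise. Let $d_W(X,Y)$ be the Wasserstein distance between the laws of $X$ and $Y$, that is, the supremum of $|\EE f(X)-\EE f(Y)|$ over $1$-Lipschitz $f$.

\begin{theorem}\label{thm:limit}
Let $\{G_n\}$ be an expanding sequence that converges locally in probability to $\mu$. Then $\zeta$ is continuous on $[0,1]$. Moreover, each of the following quantities, computed conditionally on $G_n$, tends to $0$ in probability:
\begin{enumerate}
\item $\sup_{p\in[0,1]}\PP_p\big(\psi(n)\le\N\le n/\psi(n)\big)$, for any function $\psi(n)\to\infty$;
\item $\sup_{p\in[0,1]}d_W\big(\N/n,\chi(\zeta(p))\big)$;
\item $\sup_{p\in[0,1]}\EE_p\big||C_1|/n-\zeta(p)\big|$.
\end{enumerate}
\end{theorem}

This contains Theorem 1.1 of \cite{ABS21} and proves the conjecture in Section 4 of that paper. The strongest earlier result we know of, in \cite{ABS23}, treats $p\ne p_c$ for large-set expanders of bounded average degree. Theorem~\ref{thm:limit} includes $p_c$, is uniform in $p$, and allows the limit to have infinite mean degree. It follows from an inequality whose only hypothesis is expansion.

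\begin{theorem}\label{thm:finite}
Let $G$ be a finite graph with any transmission probabilities $\bp$. Suppose that $\phi_\bp(G,\epsilon)\ge\alpha$, where $0\le\epsilon<1/2$ and $0<\alpha\le1$. Then for every $k\ge1$,
\begin{equation}\label{eq:main}
r_k\le 8\epsilon+10k^{-\alpha/10}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:atoms}
\EE\Big|\frac{|C_1|}n-\theta_k\Big|\le r_k+\frac{3k}{\sqrt n},
\qquad
d_W\Big(\frac\N n,\chi(\theta_k)\Big)\le3r_k+\frac{7k}{\sqrt n}.
\end{equation}
\end{theorem}

\textbf{Algorithm for predicting the outbreak.} By \eqref{eq:atoms} it is enough to estimate $\theta_k$. This is done by the following form of the algorithm of \cite{ABS21}. A \emph{query} returns the neighbors of one vertex, together with the transmission probabilities to them.

\begin{algorithm}[h]
\caption{Truncated epidemics}\label{alg}
Input: integers $k$ and $q$.

Repeat $q$ times with fresh randomness: choose a uniform seed, and simulate the epidemic until it dies out or has infected $k$ vertices.

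Return the fraction $\tilde\theta$ of the runs that infected $k$ vertices.
\end{algorithm}

\begin{theorem}\label{thm:alg}
Suppose that $\phi_\bp(G,\epsilon)\ge\alpha$, where $0<\epsilon<1/2$ and $0<\alpha\le1$. Let $k=\lceil(10/\epsilon)^{10/\alpha}\rceil$ and $q=\lceil\epsilon^{-2}\log(2/\epsilon)\rceil$, and assume $n\ge(7k/\epsilon)^2$. Then Algorithm~\ref{alg} makes at most $kq=\epsilon^{-O(1/\alpha)}$ queries. With probability at least $1-\epsilon$, its output satisfies
\[
\big|\tilde\theta-\EE|C_1|/n\big|\le11\epsilon\qquad\text{and}\qquad d_W\big(\N/n,\chi(\tilde\theta)\big)\le30\epsilon .
\]
\end{theorem}

One might hope for the mean-field bound $r_k=O(k^{-1/2})$, or at least for an exponent that does not depend on $\alpha$. Neither holds, and no other algorithm does substantially better.

\begin{theorem}\label{thm:lower}
There are absolute constants $c>0$ and $\Delta$ with the following property. Let $p_e\equiv1/2$ and $0<\alpha\le c$. Let $\mathcal F_\alpha$ be the class of graphs with maximum degree at most $\Delta$ and $\phi_\bp(G,0)\ge\alpha$.
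\begin{enumerate}
\item For infinitely many $k$, there are arbitrarily large $G\in\mathcal F_\alpha$ with $r_k\ge c\alpha k^{-\alpha/c}$.
\item Let $0<\epsilon\le\alpha^2$. Suppose that a randomized, adaptive algorithm estimates $\EE|C_1|/n$ to within $\epsilon$, with probability at least $2/3$, on every sufficiently large $G\in\mathcal F_\alpha$. Then it makes at least $\epsilon^{-c/\alpha}$ queries in the worst case.
\end{enumerate}
\end{theorem}

\textbf{Random recovery times.} In the general SIR model, the vertices stay infectious for i.i.d.\ times distributed as $T\in(0,\infty)$. While infectious, a vertex contacts each neighbor at rate $\lambda$. Section 4 of \cite{ABS21} proposes extending the theorem to this model, with the probability and the size of an outbreak given by a forward and a backward local exploration. No such extension exists.

\begin{theorem}\label{thm:sir}
Let $\lambda>0$ and $0<\delta<1$, and suppose that $T$ is not almost surely constant. There are constants $\Delta,\alpha,c>0$ and, for infinitely many $n$, graphs $G_n\subset G_n'$ on the same $n$ vertices, both with maximum degree at most $\Delta$ and $\phi(\cdot,0)\ge\alpha$, such that:
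\begin{enumerate}
\item $G_n$ and $G_n'$ differ in $O(\sqrt n)$ edges, and the two sequences have the same local limit;
\item on $G_n'$, $\PP(\N\ge(1-\delta)n)\ge1-\delta$;
\item on $G_n$, $\EE\N=O(n^{1-2c})$ and $\PP(\frac12\log n\le\N\le n^{1-c})\ge1-\delta$.
\end{enumerate}
\end{theorem}

Thus outbreaks of intermediate size can be typical. Moreover, no estimator that sees a bounded number of bounded neighborhoods of random vertices can distinguish $G_n$ from $G_n'$. Together with Theorem~\ref{thm:limit}, this gives a dichotomy: \emph{the local limit determines the outbreak on all expanders if and only if the recovery time is constant.}

\subsection{Application: Network Models}

The motif-based graphs of \cite[Section 1.2]{ABS21} are shown there to converge locally, and to be large-set expanders when the external graph is one. Theorem~\ref{thm:limit} therefore applies to them at every $p$, whatever the limit of the external graph.

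Theorem~\ref{thm:finite} also covers models with two levels of mixing. Take an arbitrary network of close contacts, and suppose that in addition every pair of individuals transmits with probability at least $\kappa/n$, where $0<\kappa\le2$. Then $\phi_\bp(G,0)\ge\kappa/2$, so $r_k\le10k^{-\kappa/20}$ whatever the network is.

Finally, $\PP(|C_2|\ge k)\le nr_k/k$. So if $\phi_\bp(G,0)\ge\alpha$ with $\alpha\le1$, the second largest cluster has size $O(n^{10/(10+\alpha)})$ in probability, with no condition on the degrees.

\subsection{Other Related Work}

{\em Percolation on expanders.} Alon, Benjamini and Stacey \cite{AlBS} proved that the giant is unique on bounded-degree expanders, with a bound of the form $n^{1-c}$ on the other clusters. Locality of the threshold is due to Benjamini, Nachmias and Peres \cite{BNP} and Sarkar \cite{Sarkar}. Ren and Sun \cite{RS} extended it to expanding sequences whose limit has finite mean degree. Krivelevich, Lubetzky and Sudakov \cite{KLS} found the size of the giant on regular expanders of high girth, and built expanders whose second largest cluster has size $n^{1-o(1)}$ as the parameters degenerate. Our proof of Theorem~\ref{thm:lower} combines a construction in that spirit with the birthday argument of Goldreich and Ron \cite{GR}.

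\medskip
{\em Critical percolation.} There is no infinite cluster at criticality on nonamenable Cayley graphs \cite{BLPS}, nor on extremal nonamenable unimodular random graphs of finite mean degree \cite{AL}. The latter result offers another route to the qualitative statement $\zeta(p_c)=0$ when the mean degree is finite. Recent preprints prove the absence of critical percolation on quasi-transitive graphs with $p_c<1$ \cite{OA1}, and a critical tail of order $k^{-1/2}$ on the nonamenable ones \cite{OA2}. These results rely on symmetry, and we do not use them.

Lemma~\ref{lem:twoarm} below is a degree-free form of the two-arm estimate of Aizenman, Kesten and Newman \cite{AKN} and of Hutchcroft's two-ghost inequality \cite{Hut}. Hutchcroft combined that inequality with exponential growth to obtain polynomial critical tails on transitive graphs. Our argument follows this strategy. The new step, which replaces both symmetry and the degree bound, is in Lemmas~\ref{lem:harnack} and~\ref{lem:cheeger}. It uses a random coloring of clusters, as in \cite{Hag}.

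\medskip
{\em General SIR epidemics.} If a positive fraction of the vertices is infected initially, the epidemic is local for general recovery times; see \cite{MHZ} and the references there. Theorem~\ref{thm:sir} shows that a single seed behaves differently. The representation by a random digraph, and the comparison of recovery times by convexity, go back to Kuulasmaa \cite{Ku}; see also \cite{KR}. We amplify the resulting asymmetry by series and parallel composition, in the manner of Moore and Shannon \cite{MS}. We then arrange it along finite pieces of a Diestel--Leader graph \cite{DL}.

\section{Proof of Locality for Fixed Recovery Times}\label{sec:upper}

Fix $k\ge1$. Call a cluster \emph{large} if it has at least $k$ vertices, and \emph{small} otherwise. Section~\ref{sec:twoarm} shows that on any graph, distinct large clusters rarely touch. Section~\ref{sec:giant} shows that on an expander they must touch often, unless one of them contains nearly all of their vertices. The remaining statements are deduced in Sections~\ref{sec:atoms} and~\ref{sec:alg}.

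We write $\omega\in\{0,1\}^E$ for the configuration, and $p_{xy}=0$ if $xy$ is not an edge. For a function $f$ of $\omega$, let $\nabla_ef$ be its value with $e$ open minus its value with $e$ closed.

\subsection{Contacts Between Large Clusters}\label{sec:twoarm}

\begin{lemma}\label{lem:twoarm}
Let $X$ be the sum of $p_e$ over the edges whose endpoints lie in two distinct large clusters. For every $G$ and $\bp$, we have $\EE X\le n/\sqrt k$.
\end{lemma}

\begin{proof}
Define the linear functional
\[
I(f)=\sum_ep_e(1-p_e)\EE[\nabla_ef]=\sum_e\EE[f(\omega)(\omega_e-p_e)].
\]
We first show that $f_{x,j}=\1\{|C(x)|>j\}$ satisfies $I(f_{x,j})\le\sqrt j/2$. The argument is that of O'Donnell and Servedio \cite{OS}, except that we count only the open edges revealed.

Explore from $x$. At each step, reveal a new edge with exactly one endpoint in the set discovered so far, and add the other endpoint if the edge is open. Stop when $j+1$ vertices have been discovered or no such edge remains. Let $\mathcal R$ be the set of revealed edges. The exploration determines $f_{x,j}$, and $\mathcal R$ contains at most $j$ open edges.

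The variable $f_{x,j}\1\{e\notin\mathcal R\}$ does not depend on $\omega_e$. Hence $I(f_{x,j})=\EE[f_{x,j}Z]$, where $Z=\sum_{e\in\mathcal R}(\omega_e-p_e)$. Since $Z$ is the final value of a martingale started at $0$, we have $\EE Z=0$ and
\[
\EE Z^2=\EE\sum_{e\in\mathcal R}p_e(1-p_e)\le\EE\sum_{e\in\mathcal R}p_e=\EE\sum_{e\in\mathcal R}\omega_e\le j.
\]
Thus $I(f_{x,j})=\EE[(f_{x,j}-\frac12)Z]\le\sqrt j/2$.

Now consider the following sum over clusters $C$:
\[
F=\sum_C\min\Big(1,\frac{|C|}k\Big)=\sum_{x\in V}\frac1{\max(|C(x)|,k)}
=\sum_{x\in V}\Big(\frac1k-\sum_{j\ge k}\frac{f_{x,j}}{j(j+1)}\Big).
\]
By subadditivity, opening an edge never increases $F$. It decreases $F$ by exactly $1$ if the edge joins two distinct large clusters. An edge counted in $X$ is closed, so
\[
\EE X\le I(-F)\le n\sum_{j\ge k}\frac1{2\sqrt j\,(j+1)}
\le n\sum_{j\ge k}\Big(\frac1{\sqrt j}-\frac1{\sqrt{j+1}}\Big)=\frac n{\sqrt k}.\qedhere
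\]
\end{proof}

\subsection{Large Clusters Outside the Giant}\label{sec:giant}

Color each large cluster red or blue by an independent fair coin, and leave the small clusters uncolored. Let $A$ be the set of red vertices and $B$ the set of blue vertices. The next lemma says that, given $A$, the probability of being blue cannot fall quickly as one moves through $V\setminus A$.

\begin{lemma}\label{lem:harnack}
Fix $a\subset V$ with $\PP(A=a)>0$, and let $u(y)=\PP(y\in B\mid A=a)$. Then
\begin{equation}\label{eq:harnack}
\sum_xp_{xy}\,\big(u(x)-u(y)\big)_+\le u(y)\qquad\text{for every }y\notin a.
\end{equation}
\end{lemma}

\begin{proof}
For a neighbor $x$ of $y$, let $\mathcal E_x$ be the set of colored configurations with $A=a$, $x\in B$ and $y\notin B$. Then $u(x)-u(y)\le\PP(\mathcal E_x\mid A=a)$.

On $\mathcal E_x$ the cluster of $y$ is small, and the edge $xy$ is closed. Open this edge, color the merged cluster blue, and keep all other colors. This is an injection of $\mathcal E_x$ onto a subset $\mathcal E_x'$ of $\{A=a,\ y\in B\}$. It preserves the number of large clusters, and so it preserves the probability of the coloring. Hence $(1-p_{xy})\PP(\mathcal E_x')=p_{xy}\PP(\mathcal E_x)$, and in particular $\PP(\mathcal E_x')\ge p_{xy}\PP(\mathcal E_x)$.

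The sets $\mathcal E_x'$ are disjoint. Indeed, suppose that a configuration lies in $\mathcal E'_x$ and in $\mathcal E'_{x'}$, with $x\neq x'$. Closing $x'y$ leaves $x'$ in a large cluster that avoids $y$, and therefore does not use the edge $xy$. So if we close only $xy$, the vertex $y$ is still joined to that cluster through $x'y$. But in $\mathcal E_x'$, closing $xy$ leaves $y$ in a small cluster, a contradiction.

It follows that $\sum_xp_{xy}\PP(\mathcal E_x)\le\PP(A=a,\ y\in B)$, which gives \eqref{eq:harnack}.
\end{proof}

Expansion enters only through the following deterministic statement.

\begin{lemma}\label{lem:cheeger}
Suppose that $\phi_\bp(G,\epsilon)\ge\alpha$ with $0<\alpha\le1$. Let $u:V\to[0,1]$ vanish on $a\subset V$ and satisfy \eqref{eq:harnack}. Put $\xi=\sum_{y\in a}\sum_xp_{xy}u(x)$. Then for every $0<\eta\le1$,
\[
\min\Big(|a|,\sum_yu(y)\Big)\le2\big(\epsilon+\eta^{\alpha/4}\big)n+\frac\xi\eta .
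\]
\end{lemma}

\begin{proof}
Let $g=\max(u,\eta)$ and $s=\alpha/2$. If $g\le\sqrt\eta$ on at least half of the vertices, set $f=g^s$. Otherwise set $f=(\eta/g)^s$. In both cases $0\le f\le1$, and $f\le t:=\eta^{\alpha/4}$ on at least half of the vertices. In the first case $f\ge u$, and in the second $f=1$ on $a$. So it suffices to bound $\sum_yf(y)$. We do this by estimating
\[
\mathcal D=\sum_{xy\in E}p_{xy}|f(x)-f(y)|
\]
from both sides.

For $z\ge1$, both $z^s-1$ and $1-z^{-s}$ are at most $s(z-1)$. Therefore, if $g(x)\ge g(y)$,
\[
|f(x)-f(y)|\le s\,\frac{f(y)}{g(y)}\big(g(x)-g(y)\big)\le s\,\frac{f(y)}{g(y)}\big(u(x)-u(y)\big)_+ .
\]
Sum this over the edges, grouped by an endpoint $y$ at which $g$ is smaller. For $y\notin a$ use \eqref{eq:harnack} and $u\le g$. For $y\in a$ use $f/g\le1/\eta$. This gives
\[
\mathcal D\le\frac\alpha2\Big(\sum_yf(y)+\frac\xi\eta\Big).
\]

Every $S$ with $|S|\le n/2$ satisfies $\bp(S,V\setminus S)\ge\alpha(|S|-\epsilon n)$. The level sets $S_z=\{f>z\}$ with $z\ge t$ have at most $n/2$ vertices. Hence
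\[
\mathcal D=\int_0^1\bp(S_z,V\setminus S_z)\,dz\ge\alpha\int_t^1\big(|S_z|-\epsilon n\big)\,dz\ge\alpha\Big(\sum_yf(y)-tn-\epsilon n\Big).
\]
Comparing the two estimates, we get $\sum_yf(y)\le2(t+\epsilon)n+\xi/\eta$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Condition on $A=a$, and apply Lemma~\ref{lem:cheeger} to the function $u$ of Lemma~\ref{lem:harnack}. Here
\[
\sum_yu(y)=\EE[|B|\mid A=a],\qquad \xi=\EE[\bp(A,B)\mid A=a].
\]
Two distinct large clusters have different colors with probability $1/2$, so Lemma~\ref{lem:twoarm} gives $\EE\,\bp(A,B)\le n/(2\sqrt k)$. By Jensen's inequality,
\begin{equation}\label{eq:min}
\EE\min(|A|,|B|)\le\EE\min\big(|A|,\EE[|B|\mid A]\big)\le2\big(\epsilon+\eta^{\alpha/4}\big)n+\frac n{2\eta\sqrt k}.
\end{equation}

Let $W$ be the number of vertices in large clusters, and let $Y$ be the number of those outside $C_1$. Then $\EE Y=nr_k$. If $W>0$, then $Y=W-|C_1|$, and
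\[
\EE\big[\min(|A|,|B|)\mid\omega\big]\ge\frac{\EE[|A||B|\mid\omega]}W=\frac{W^2-\sum_{C\text{ large}}|C|^2}{4W}\ge\frac Y4 .
\]
If $W=0$, then $Y=0$. So the left side of \eqref{eq:min} is at least $nr_k/4$. Taking $\eta=k^{-2/5}$ yields
\[
r_k\le8\epsilon+8k^{-\alpha/10}+2k^{-1/10}\le8\epsilon+10k^{-\alpha/10}.\qedhere
\]
\end{proof}

\subsection{The Two Atoms of the Outbreak}\label{sec:atoms}

The estimates \eqref{eq:atoms} hold on every graph.

\begin{proof}[Proof of \eqref{eq:atoms}]
We have $\EE W=n\theta_k$ and $0\le\nabla_eW\le2k$. Also, $\nabla_eW=0$ unless the endpoints of $e$ are disconnected when $e$ is closed. The Efron--Stein inequality gives
\[
\var W\le\sum_ep_e(1-p_e)\EE[(\nabla_eW)^2]\le4k^2\sum_e\PP(e\text{ is a bridge of the open subgraph})\le4k^2n,
\]
because a graph on $n$ vertices has fewer than $n$ bridges. Since $\big||C_1|-W\big|\le Y+k$, the first estimate follows.

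Let $f$ be $1$-Lipschitz on $[0,1]$ with $f(0)=0$. Splitting according to whether $v\in C_1$, we get
\[
\Big|\EE f\Big(\frac\N n\Big)-\EE\Big[\frac{|C_1|}nf\Big(\frac{|C_1|}n\Big)\Big]\Big|\le r_k+\frac kn .
\]
The function $t\mapsto tf(t)=\EE f(\chi(t))$ is $2$-Lipschitz. So the second estimate follows from the first.
\end{proof}

The last observation also shows that $d_W(\chi(t),\chi(t'))\le2|t-t'|$. The same splitting gives, for all $j$,
\begin{equation}\label{eq:middle}
\PP(k\le\N\le j)\le r_k+j/n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\zeta_k(p)=\EE_\mu\PP_p(|C(o)|\ge k)$. The event $|C(o)|\ge k$ depends only on the ball of radius $k$, which is finite. Hence $\zeta_k$ is continuous, and $\theta_k(G_n,p)\to\zeta_k(p)$ in probability for each $p$. Both sides are nondecreasing in $p$. Comparison on a finite grid then shows that the convergence is uniform on $[0,1]$, in probability.

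Fix $0<\delta<1$. Since $\zeta_2(0)=0$, there is a $p_0>0$ with $\zeta_2(p_0)<\delta$. Choose $\alpha\in(0,1]$ with $\PP(\phi(G_n,\delta/16)\ge\alpha)\to1$. Then choose $k\ge2$ with $10k^{-p_0\alpha/10}\le\delta/2$. For $p\ge p_0$ apply \eqref{eq:main}, and for $p\le p_0$ use $r_k\le\theta_2(G_n,p_0)$. With probability tending to $1$, we obtain
\[
\sup_{p\in[0,1]}r_k(G_n,p)\le\delta .
\]
On this event, \eqref{eq:middle} gives $\theta_k-\theta_j\le\delta+j/n$ for all $j>k$. Let $n\to\infty$ and then $j\to\infty$. This shows that
\[
0\le\zeta_k(p)-\zeta(p)\le\delta\qquad\text{for all }p\in[0,1].
\]
So $\zeta$ is a uniform limit of continuous functions, and is continuous.

With probability tending to $1$ we also have $\sup_p|\theta_k(G_n,p)-\zeta(p)|\le2\delta$. By \eqref{eq:middle} and \eqref{eq:atoms}, the three quantities in the theorem are then at most $\delta+1/\psi(n)$, $7\delta+7k/\sqrt n$ and $3\delta+3k/\sqrt n$, for large $n$. Since $\delta$ is arbitrary, the theorem follows.
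\end{proof}

\begin{remark}
If one $\alpha\le1$ works for every $\epsilon$, as in \cite{ABS21}, the same argument gives $\zeta_k(p)-\zeta(p)\le10k^{-p\alpha/10}$ for $p>0$. In particular, if $p_c>0$, the critical cluster of the limit has a polynomially decaying tail.
\end{remark}

\begin{remark}
The expansion hypothesis is necessary for a conclusion that survives the deletion of $o(n)$ edges. Such a deletion preserves the local limit and the property of being expanding. Suppose that a deterministic sequence with $\zeta(1)=1$ is not expanding. Then for some $\epsilon>0$, along a subsequence, deleting $o(n)$ edges cuts off a set of between $\epsilon n$ and $n/2$ vertices. The conclusion of Theorem~\ref{thm:limit} then fails at $p=1$.
\end{remark}

\subsection{Analysis of Algorithm~\ref{alg}}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Each run queries at most $k$ vertices. The runs are independent, and each reaches $k$ vertices with probability $\theta_k$. By Hoeffding's inequality, $|\tilde\theta-\theta_k|\le\epsilon$ except with probability $2e^{-2q\epsilon^2}\le\epsilon$. Our choices give $r_k\le9\epsilon$ and $7k/\sqrt n\le\epsilon$. Now apply \eqref{eq:atoms} and the bound $d_W(\chi(\theta_k),\chi(\tilde\theta))\le2|\theta_k-\tilde\theta|$.
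\end{proof}

Together with the proof of Theorem~\ref{thm:limit}, this argument also shows that on a convergent expanding sequence, Algorithm~\ref{alg} estimates $\zeta(p)$ to any given accuracy with $k$ and $q$ independent of $n$ and $p$. This extends Theorem 1.2 of \cite{ABS21}.

\section{Proof of the Lower Bounds}\label{sec:lower}

In this section and the next, $d=300$. We use the following consequence of a theorem of Bollob\'as \cite{Bol}: for every sufficiently large even $M$, there is a $d$-regular graph on $M$ vertices with $\phi(\cdot,0)\ge1$. We call it a \emph{base expander}. A standard routing argument transfers its expansion to our constructions.

\begin{lemma}\label{lem:route}
Suppose that the edges of a base expander on a set $L\subset V$ are realized by edge-disjoint paths in $G$. Suppose also that every vertex of $G$ is assigned a random path to $L$, so that the expected number of these paths using any given edge, or ending at any given vertex, is at most $K$. Then $\phi(G,0)\ge1/(2K)$.
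\end{lemma}

\begin{proof}
Let $S\subset V$ and $b=e(S,V\setminus S)$. The base expander gives $\min(|S\cap L|,|L\setminus S|)\le b$. A path starting in $S$ either ends in $S\cap L$ or crosses the cut, so $|S|\le K|S\cap L|+Kb$. Likewise $|V\setminus S|\le K|L\setminus S|+Kb$. Hence $\min(|S|,|V\setminus S|)\le2Kb$.
\end{proof}

\subsection{Two Random Expanders}

Let $\ell\ge d$ and $D\ge1$ be integers, let $m=2^{\ell D-1}$, and let $N$ be large. Start with a set $U$ of $Nm$ \emph{roots}, and hang a complete binary tree of depth $D$ from each root. Put a base expander on the set $L$ of all leaves. Replace every edge made so far by a path of length $\ell$. Finally, attach $d$ pendant vertices $(x,1),\dots,(x,d)$ to each root $x$.

We verify expansion by Lemma~\ref{lem:route}. Send each pendant vertex to its root. Send each vertex of a tree down to a uniformly chosen leaf below it. Send each vertex of a subdivided base edge to a nearest leaf. A tree edge carries expected load at most $(d+1)/2+\ell\sum_{i\ge0}2^{-i}\le3\ell$. Any other edge carries at most $\ell$, and a leaf receives at most $3\ell+d\ell/2\le d\ell$. Therefore, at $p=1/2$,
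\begin{equation}\label{eq:params}
\phi_\bp(G,0)\ge\frac1{4d\ell},\qquad n\le d\ell|L|=Nm2^Dd\ell .
\end{equation}

We now add edges, which preserves \eqref{eq:params}. In the \emph{split model}, partition $U$ uniformly at random into $N$ groups of size $m$. In the \emph{joined model}, all of $U$ forms one group. In both models, choose $d$ independent uniform perfect matchings $\pi_1,\dots,\pi_d$ in each group, and join $(x,i)$ to $(\pi_i(x),i)$. The resulting graph is simple, with maximum degree $d+2$.

\begin{lemma}\label{lem:models}
Let $p=1/2$.
\begin{enumerate}
\item A group of $M$ roots has more than $M/2$ of its roots in one cluster with probability at least $1-2^{-M}$, over the matchings and the percolation.
\item For every graph in the split model, $\EE|C_1|/n\le K_0/\sqrt n$, where $K_0$ depends only on $\ell$ and $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If the event fails, some union of clusters meets the group in a set $S$ with $M/4\le|S|\le M/2$. Fix such a set $S$. For each $i$, reveal one after another the $\pi_i$-partners of $M/8$ roots of $S$ that are not yet matched. Each partner lies outside $S$ with conditional probability at least $3/8$. The path of three edges leading to it is open with probability $1/8$. So the probability that no open path leaves $S$ for the rest of the group is at most $(61/64)^{dM/8}\le4^{-M}$. Take a union bound over $S$.

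2. Contract each group, with its pendant vertices, to a single \emph{hub}. Regard each subdivided edge as one edge, open with probability $2^{-\ell}$. Hubs have degree $2m=2^{\ell D}$, and all other vertices have degree at most $d+1$. Distinct hubs are at distance at least $2D$, so a self-avoiding path with $j$ edges visits at most $1+j/(2D)$ hubs.

Simple random walk therefore follows any given such path with probability at least $(2m)^{-1}((d+1)2^{\ell/2})^{-j}$. The number of such paths from a given vertex is at most the reciprocal of this bound. The expected number of open ones is thus at most $2m((d+1)2^{-\ell/2})^j\le2m2^{-j}$. Summing over $j$ and undoing the contraction bounds $\EE|C(v)|$ by a constant $K_0^2$ that does not depend on $N$. Finally, $(\EE|C_1|)^2/n\le\EE|C_1|^2/n\le\EE|C(v)|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Take $\ell=\lfloor1/(4d\alpha)\rfloor$. For small $\alpha$ we have $\ell\ge d$ and $\ell\ge1/(8d\alpha)$. By \eqref{eq:params}, both models lie in $\mathcal F_\alpha$ with $\Delta=d+2$. Put $\tau=1/(2^{D+2}d\ell)$.

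\medskip
{\em Part 1.} Let $D$ be arbitrary and $k=m/2$. By Lemma~\ref{lem:models}, the average of $\theta_k$ over the split model is at least $Nm/(4n)\ge\tau$. Also $r_k\ge\theta_k-\EE|C_1|/n$. So for large $N$, some graph in this model has $r_k\ge\tau/2$. Since $2^D=(4k)^{1/\ell}\le2k^{1/\ell}$, this gives $r_k\ge\frac\alpha4k^{-8d\alpha}$.

\medskip
{\em Part 2.} Let $D$ be the largest integer with $\tau\ge4\epsilon$. Then $2^D\ge\alpha/(8\epsilon)\ge\epsilon^{-1/4}$, because $\epsilon\le\alpha^2$ and $\alpha$ is small. In particular $D\ge1$, and
\[
\sqrt m/10\ge\epsilon^{-\ell/8}/15\ge\epsilon^{-1/(128d\alpha)}.
\]
Let $N\to\infty$. By Lemma~\ref{lem:models}, $\EE|C_1|/n\to0$ in the split model. In the joined model, $\EE|C_1|/n\ge\tau$ with probability tending to $1$ over the graph. Comparing the output of the algorithm with $\tau/2$ therefore identifies the model with probability at least $2/3-o(1)$. We show that this is impossible with $s\le\sqrt m/10$ queries.

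We may tell the algorithm everything except the partition and the matchings. An informative query then asks for a value $\pi_i(x)$ that is not yet known. Call a root \emph{seen} if it has appeared in such a query, including the current one, or in an earlier answer. At most $2s$ roots are seen.

In either model, given the history and the partition, the answer is uniform on a set of at least $m-2s$ roots. So it is a seen root with probability at most $2s/(m-2s)$. Both models are invariant under permutations of $U$ acting on the partition and the matchings. Hence, given only the history and the event that the answer is unseen, the answer is uniform among the unseen roots.

In each model, the transcript is thus within total variation distance $2s^2/(m-2s)\le1/40$ of the transcript for an oracle that always returns a uniform unseen root. The two models are therefore within distance $1/20$ of each other. Identifying the model with probability $2/3-o(1)$ requires distance at least $1/3-o(1)$. \qed

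\section{Proof of Non-Locality for Random Recovery Times}\label{sec:sir}

Let $T_x$ be the recovery time of $x$, and let $P_x=1-e^{-\lambda T_x}$. These are i.i.d.\ copies of a non-constant variable $P\in(0,1)$. Given them, declare each arc $x\to y$ along an edge open with probability $P_x$, independently. The set of vertices eventually infected is the set reachable from the seed by open arcs. The families of arcs leaving different vertices are independent.

We first use the randomness of $P$ to build undirected gadgets that transmit almost exclusively in one direction. We then use them to channel the epidemic into a set of $O(\sqrt n)$ vertices, from which it can return only in $G_n'$.

\subsection{One-Way Connections}

Let $x$ and $y$ be distinct vertices of a clique of size $m$. Considering paths of length two, the probability that $x$ does not reach $y$ inside the clique is at most
\[
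\rho(m)=\EE\big[(1-P\,\EE P)^{m-2}\big].
\]
This decreases to $0$ as $m\to\infty$, because $P>0$.

A \emph{link} from a clique $Q$ to a clique $Q'$ consists of two edges $xz$ and $x'z$, with $x\ne x'$ in $Q$ and $z\in Q'$. We call $x,x',z$ its \emph{ports}. Different links will always have disjoint sets of ports, so their states are independent. The link is \emph{forward open} if $x\to z$ or $x'\to z$ is open. It is \emph{backward open} if $z\to x$ or $z\to x'$ is open. These events have respective probabilities
\[
\gamma=1-(1-\EE P)^2\qquad\text{and}\qquad\beta=1-\EE[(1-P)^2]=\gamma-\var P .
\]
Thus $0<\beta<\gamma<1$. This is the only place where we use that $T$ is not constant.

Set $b=2(d+6)$ and $\eta=\min(b^{-2},\delta^2/24)$. A \emph{chain} from $Q$ to $Q'$ is a sequence of $\ell$ links, all pointing the same way, that passes through $\ell-1$ new auxiliary cliques. It is forward (backward) open if all its links are. A \emph{valve} from $Q$ to $Q'$ consists of $R=\lceil\gamma^{-\ell}\log(1/\eta)\rceil$ chains in parallel. Since $\beta<\gamma<1$, we can fix $\ell\ge2$ so large that
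\[
\gamma^\ell\le\eta\qquad\text{and}\qquad R\beta^\ell\le\eta .
\]
Then the following hold.
\begin{enumerate}
\item[(a)] A valve has a forward open chain with probability at least $1-e^{-R\gamma^\ell}\ge1-\eta$.
\item[(b)] A valve has a backward open chain with probability at most $\eta$.
\item[(c)] A single chain is open in a given direction with probability at most $\eta$.
\end{enumerate}

\subsection{The Graphs and Their Expansion}

Let $H$ be large. We first define a \emph{skeleton} with levels $-H,\dots,H$. Level $j$ consists of the triples $(j,x,y)$, where $x\in\{1,2,3,4\}^{H-|j|}$ and $y\in\{0,1\}^{|j|}$ are words. It has $4^H2^{-|j|}$ vertices. We write $h(s)$ for the level of a vertex $s$. There are three kinds of connections.
\begin{itemize}
\item \emph{Ordinary arcs.} For $0\le j<H$, all words $x,y$ of lengths $H-j-1$ and $j$, and all letters $i\in\{1,2,3,4\}$ and $\sigma\in\{0,1\}$, include
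\[
(j,xi,y)\to(j+1,x,y\sigma)\qquad\text{and}\qquad(-j-1,x,y\sigma)\to(-j,xi,y).
\]
Every ordinary arc raises the level by one.
\item \emph{Closing arcs.} Include $(H,\emptyset,y)\to(-H,\emptyset,y)$ for each $y\in\{0,1\}^H$.
\item \emph{Weak edges.} Put a base expander on level $0$.
\end{itemize}
Each skeleton vertex has at most $4$ outgoing arcs, and total degree at most $d+6$.

To form $G_n'$, replace each skeleton vertex $s$ by a clique $Q_s$, each arc by a valve, and each weak edge by a single chain. To form $G_n$, delete the last link of every chain in the valves of the closing arcs.

It remains to choose the clique sizes. The number of ports in each clique is bounded in terms of $R$. Give all cliques, except the $Q_s$ at level $0$, a common size $m$ larger than this bound. Take $m$ so large that $\rho(m)\le\eta$, and that for every $s$ the following has probability at least $1-\eta$: in $Q_s$, and in each auxiliary clique of a valve leaving $s$, all ports reach one another inside the clique. Give the cliques $Q_s$ at level $0$ a size $m'\ge m$ so large that they contain at least a fraction $1-\eta$ of all vertices.

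Neither $m$ nor $m'$ depends on $H$. So the degrees are bounded, and $n=\Theta(4^H)$. The two graphs differ in $2R2^H=O(\sqrt n)$ edges. For fixed $r$, their balls of radius $r$ therefore agree at all but $O(\sqrt n)$ vertices. By the degree bound, $G_n$ converges locally along a subsequence, and $G_n'$ has the same limit along it. We restrict to this subsequence, which proves part 1 of Theorem~\ref{thm:sir}.

Define the \emph{territory} of $s$ as $Q_s$ together with the auxiliary cliques of all connections incident to $s$. Territories have bounded size. To check expansion, choose a center in each $Q_s$ that is not a port. The ordinary arcs and weak edges are realized in $G_n$ by edge-disjoint paths between centers.

Send each vertex of $G_n$ to the center of a territory containing it, along a path inside that territory. For the chains of a closing arc, use the territory of its tail. Then proceed to level $0$, choosing at each step uniformly among the four skeleton neighbors in the next level towards $0$. The bipartite graphs between consecutive levels are biregular, and the levels halve in size away from $0$. So the expected number of skeleton vertices whose routes visit a given skeleton vertex is at most $1+2\sum_{i\ge1}2^{-i}=3$. All loads in $G_n$ are thus bounded independently of $H$. Lemma~\ref{lem:route} gives $\phi(G_n',0)\ge\phi(G_n,0)\ge\alpha$ for a constant $\alpha>0$.

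\subsection{A Large Outbreak on $G_n'$}

Call a skeleton vertex $s$ \emph{good} if two conditions hold:
\begin{itemize}
\item in $Q_s$, and in each auxiliary clique of a valve leaving $s$, all ports reach one another inside the clique;
\item every valve leaving $s$ has a forward open chain.
\end{itemize}
This event depends only on the arcs leaving vertices of the cliques just named. These families of cliques are disjoint for different $s$. Hence skeleton vertices are good independently, each with probability at least $1-5\eta$, by (a) and the choice of $m$. Along a directed path of good vertices, every port of the first clique reaches every port of the last.

Fix $s=(0,x,\emptyset)$ and $t=(0,x',\emptyset)$. Write $x|_i$ for the prefix of $x$ of length $i$. Call a binary word $y$ of length $j\le H$ good if both $(j,x|_{H-j},y)$ and $(-j,x'|_{H-j},y)$ are good. Words are good independently, each with probability at least $1-10\eta$.

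Suppose that all prefixes of some $y\in\{0,1\}^H$ are good. Then there is a directed path of good vertices from $s$ up to $(H,\emptyset,y)$, across the closing arc, and from $(-H,\emptyset,y)$ up to $t$. Let $f_j$ be the largest probability, over subtrees of depth $j$ of the tree of words, that the subtree has no good path from top to bottom. Then $f_0\le10\eta$ and $f_{j+1}\le10\eta+f_j^2$. Since $\eta\le1/40$, induction gives $f_H\le20\eta$.

Now let $v$ and $w$ be independent uniform vertices of $G_n'$. With probability at least $1-2\eta$, they lie in cliques $Q_s$ and $Q_t$ of level $0$. Given $v$ and $w$, except with probability $2\eta$, the vertex $v$ reaches a prescribed port of $Q_s$, and a prescribed port of $Q_t$ reaches $w$. Therefore
\begin{equation}\label{eq:reach}
\EE\N/n=\PP(v\text{ reaches }w)\ge1-24\eta\ge1-\delta^2 .
\end{equation}
Markov's inequality, applied to $n-\N$, proves part 2 of Theorem~\ref{thm:sir}.

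The part of this path from $s$ to level $H$ lies in $G_n$. So on $G_n$ we have $\N\ge H\ge\frac12\log n$ with probability at least $1-\delta^2$, for large $n$.

\subsection{No Large Outbreak on $G_n$}

Contract every clique of $G_n$ to a point, and allow a link to be crossed in each direction in which it is open. For skeleton vertices $s$ and $t$, write $s\leadsto t$ if $Q_s$ reaches $Q_t$ in this contracted graph; in particular $s\leadsto s$. If $v$ reaches $w$ in $G_n$, then $s\leadsto t$ for some $s,t$ whose territories contain $v,w$ respectively. Since territories have bounded size,
\[
n\,\EE\N=O\Big(\sum_{s,t}\PP(s\leadsto t)\Big).
\]

If $s\leadsto t$, there is a self-avoiding skeleton path from $s$ to $t$, made of ordinary arcs and weak edges, each step of which crosses a chain open in the direction of travel. Different steps use different links, so they are independent. A step along an arc has probability at most $1$. By (b) and (c), a step against an arc or along a weak edge has probability at most $\eta\le b^{-2}$.

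Weight a step from $s'$ to $t'$ by its probability times $b^{h(s')-h(t')}$. Every step then has weight at most $1/b$, and the steps from any vertex have total weight at most $(d+6)/b=1/2$. Summing over paths gives
\[
\sum_t\PP(s\leadsto t)\,b^{h(s)-h(t)}\le2\qquad\text{for every }s.
\]

Let $J=\lfloor H/(2\log_2b)\rfloor$, so that $b^{2J}\le2^H$. The skeleton has at most $3\cdot4^H$ vertices, and at most $2\cdot4^H2^{-J}$ of them have $|h|>J$. For pairs with $|h(s)|,|h(t)|\le J$ use the last display, and for all other pairs bound the probability by $1$. This gives
\[
\sum_{s,t}\PP(s\leadsto t)\le6\cdot4^Hb^{2J}+12\cdot16^H2^{-J}=O(n^{2-2c}),\qquad c=\frac1{8\log_2b}.
\]
Hence $\EE\N=O(n^{1-2c})$, and $\PP(\N>n^{1-c})\to0$. Combined with the lower bound on $\N$ from the previous subsection, this proves part 3 for all large $n$. The proof of Theorem~\ref{thm:sir} is complete. \qed

\begin{remark}
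By \eqref{eq:reach}, for each fixed $k$, a uniform vertex of $G_n'$ reaches at least $k$ vertices with probability at least $1-\delta^2-k/n$. The same bound holds for being reached by at least $k$ vertices. So in the common local limit, the forward and the backward explorations each survive with probability at least $1-\delta^2$. Both predict a nearly complete outbreak, and both are wrong on $G_n$.
\end{remark}

\section{Future Work}

Theorems~\ref{thm:finite} and~\ref{thm:lower} determine the decay exponent of $r_k$ only up to an absolute constant factor. It would be interesting to find its exact asymptotics as $\alpha\to0$.

For random recovery times, any positive result needs a hypothesis beyond expansion. Our counterexample depends on short cycles and on a strongly inhomogeneous limit. We do not know whether the forward and backward explorations give the correct prediction on all expanders whose limit is a tree, or whose limit is vertex-transitive.

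\end{document}
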